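\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Sharp existence and uniqueness thresholds for the Navier--Stokes initial value problem in Besov-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

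\begin{abstract}
Let $B^{-1,\sigma}_{\infty q}$ ($\sigma\ge0$, $1\le q\le\infty$) be the logarithmically refined Besov space on $\R^n$ or $\T^n$, $n\ge2$. Cui proved that the Navier--Stokes equations on $\R^n$ are well-posed in this space for $\sigma\ge\sigma_q:=\max\{\frac1q,1-\frac1q\}$, and that norm inflation occurs at the origin for $\sigma<\sigma_q$. We settle existence and uniqueness in the whole range $\sigma<\sigma_q$, for data in the closure of the test functions and for solutions which are bounded at positive times and continuous in norm at $t=0$. If $q>2$ and $\sigma\le\frac12-\frac1q$, then \emph{every} datum has infinitely many \emph{global} solutions, smooth for $t>0$, whose norm never exceeds that of the datum by more than a prescribed $\eps$. For all other $\sigma<\sigma_q$ solutions are unique, but a generic datum has no solution on any time interval. The classification is proved for all nondecreasing doubling weights. In particular, the zero datum has nonzero square integrable solutions with $\|u(t)\|_\infty\le\eps(t\ln(e/t))^{-1/2}$.
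\end{abstract}

\section{Introduction}

When the Navier--Stokes initial value problem is ill-posed in a Besov-type space, are there too few solutions or too many, and for which data? We answer this question for the logarithmically refined spaces studied by Yoneda \cite{Yon} and Cui \cite{Cui}, and for a larger family of weighted spaces.

Let $n\ge2$, and let $\Omega$ be $\R^n$ or $\T^n=\R^n/2\pi\mathbb Z^n$. With $\PP$ denoting the Leray projection, the problem is
\begin{equation}\label{NS}
\partial_tu-\Delta u+\PP\dv(u\otimes u)=0,\qquad \dv u=0,\qquad u(0)=u_0 .
\end{equation}
Functions on $\T^n$ are regarded as periodic functions on $\R^n$, and velocity fields on $\T^n$ are taken to have mean zero. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $C_0$ for the closure of $C_c^\infty(\Omega)$ in $L^\infty$.

The theory of \eqref{NS} in critical spaces runs from Fujita and Kato \cite{FK} to the theorem of Koch and Tataru \cite{KT} in $BMO^{-1}$; see \cite{Lem}. In the spaces $\dot B^{-1}_{\infty q}$ the solution map is discontinuous at the origin. This is due to Bourgain and Pavlovi\'c \cite{BP} for $q=\infty$, to Yoneda \cite{Yon} for $q>2$ (see also Germain \cite{Ger}), and to Wang \cite{Wang} for $q\le2$. For the spaces $B^{-1,\sigma}_{\infty q}(\R^n)$, whose norm carries an extra factor $j^\sigma$ at frequency $2^j$, Cui \cite{Cui} proved local well-posedness when
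$$
\sigma\ge\sigma_q:=\max\Big\{\frac1q,\,1-\frac1q\Big\},
$$
and norm inflation at the origin when $\sigma<\sigma_q$. Norm inflation does not decide whether a given datum has a solution, or how many it has.

Much has since been learned about uniqueness. Coiculescu and Palasek \cite{CP} found a large datum in $BMO^{-1}(\T^3)$ with two solutions that are smooth for $t>0$. Cheskidov, Dai and Palasek \cite{CDP} produced a second solution from any smooth periodic datum. It attains the datum weak-$*$ in $BMO^{-1}$ and satisfies $\limsup_{t\to0}\sqrt t\|u(t)\|_\infty>0$. The result closest to ours is that of Chen, Liu and Yin \cite{CLY}. In the class $C([0,T],\dot B^{-1}_{\infty q}(\T^n))\cap C^\infty(\T^n\times(0,T])$ they proved uniqueness for $q\le2$, and for $q>2$ they constructed, near any smooth datum, a datum with two local solutions. For solutions that need not be smooth at positive times see Fujii \cite{Fuj} and Cheskidov and Hou \cite{CH1}; for Leray--Hopf solutions with singular data see \cite{HQSZ} and its references.

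We use the following spaces. The Littlewood--Paley operators $\Delta_j$, $j\ge0$, are recalled in Section 2.

\begin{definition}
A sequence $1=\omega_0\le\omega_1\le\cdots$ is an admissible weight if $\omega_{2j+1}\le D\omega_j$ for some constant $D$ and all $j$. For such a weight and $1\le q\le\infty$ put
$$
\|a\|_E=\|(\omega_ja_j)_{j\ge0}\|_{\ell^q},\qquad
\|u\|_X=\big\|(2^{-j}\|\Delta_ju\|_\infty)_{j\ge0}\big\|_E .
$$
The space $B^{-1,\omega}_{\infty q}(\Omega)$ consists of the tempered distributions with $\|u\|_X<\infty$. We denote by $X$ the space of divergence-free vector fields in it, and by $X_0$ the subspace of those that lie in the closure of $C_c^\infty(\Omega)$.
\end{definition}

The weight $\omega_j=(1+j)^\sigma$ gives $B^{-1,\sigma}_{\infty q}$, and then $X_0$ is the space of data for the local theory in \cite{Cui}. We also let $Y\subset X_0$ be the space of divergence-free fields in $L^2\cap C_0$, with $\|u\|_Y=\|u\|_2+\|u\|_\infty$. The symbols $\|\cdot\|_X$ and $\|\cdot\|_Y$ will be used for arbitrary scalar, vector and matrix fields.

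\begin{definition}
A regular solution on $(0,T]$ is a divergence-free field $u\in L^\infty_{\rm loc}((0,T],L^\infty)$ such that
\begin{equation}\label{duh}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^te^{(t-\tau)\Delta}\PP\dv(u\otimes u)(\tau)\,d\tau,\qquad 0<s<t\le T.
\end{equation}
It is an $X$-solution with datum $u_0$ if $\|u(t)-u_0\|_X\to0$ as $t\to0$. It is a strong solution if $u\in C([0,T],Y)$.
\end{definition}

Regular solutions are smooth for $t>0$ and continuous on $(0,T]$ with values in $L^\infty$, and two of them which agree at some positive time agree afterwards (see \cite{KNSS,Lem}). Thus an $X$-solution belongs to $C([0,T],X)$. It satisfies \eqref{duh} also for $s=0$, the integral converging in $X$ as an improper integral.

For $0<T\le1$ let $I_j=(4^{-j-1},4^{-j}]\cap(0,T]$, and define the path norm
$$
\|u\|_{\K_T}=\|([u]_j)_{j\ge0}\|_E,\qquad [u]_j=2^{-j}\sup_{t\in I_j}\|u(t)\|_\infty ,
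$$
with $[u]_j=0$ if $I_j$ is empty. It dominates $\sup_t\sqrt t\|u(t)\|_\infty$. For $\omega_j=(1+j)^\sigma$ it also dominates, up to a constant, the path norm of the uniqueness class in \cite[Theorem 1.2]{Cui}.

Define $r\in[2,\infty]$ by $\frac1r=\max\{0,\frac12-\frac1q\}$, so that $\sigma_q=\frac1q+\frac2r$. Everything is decided by the two conditions
$$
{\rm(W)}\quad \inf_{j\ge0}\frac{\omega_j}{(1+j)^{\sigma_q}}>0,
\qquad\qquad
{\rm(U)}\quad (\omega_j^{-1})_{j\ge0}\in\ell^r .
$$
Condition (W) implies (U), and (U) always holds when $q\le2$. In all that follows $\omega$ is an admissible weight and $1\le q\le\infty$. We begin with the positive statements.

\begin{theorem}\label{A}
$(1)$ If {\rm(U)} holds, each $u_0\in X_0$ has at most one $X$-solution on any interval.

$(2)$ If {\rm(W)} holds, each $u_0\in X_0$ has an $X$-solution in $C([0,T],X_0)\cap\K_T$ for some $T>0$. The solution map is Lipschitz from a neighborhood of $u_0$ in $X_0$ into this space.
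\end{theorem}

Part (1) is known in substance (Miura \cite{Miu}; see also \cite{CLY}), and part (2) extends the theorem of \cite{Cui} to general weights. Our main results are the next two theorems. They show that both conditions are necessary, and what takes the place of well-posedness when they fail.

\begin{theorem}\label{B}
Suppose that {\rm(U)} holds and {\rm(W)} fails. Then there is a dense $G_\delta$ subset of $X_0$ whose elements have no $X$-solution on any time interval. For these data the local Koch--Tataru solution satisfies $\limsup_{t\to0}\|u(t)\|_X=\infty$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that {\rm(U)} fails. Then for every $u_0\in X_0$ and every $\eps>0$ there are infinitely many global $X$-solutions $u\in C([0,\infty),X_0)$ with datum $u_0$ such that
\begin{equation}\label{Cb}
\sup_{t\ge0}\|u(t)\|_X\le\|u_0\|_X+\eps,\qquad \|u\|_{\K_1}\le\eps .
\end{equation}
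If $u_0\in Y$, in particular if $u_0=0$, they can be chosen in $L^2(\Omega\times(0,T))$ for all $T<\infty$, so that they are weak solutions up to $t=0$ in the usual sense.
\end{theorem}

For the spaces $B^{-1,\sigma}_{\infty q}$ we obtain the following complete list.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
range & existence & uniqueness\\ \hline
$\sigma\ge\sigma_q$ & local, for every datum & holds\\
$\sigma<\sigma_q$, with $q\le2$ or $\sigma>\frac12-\frac1q$ & fails for generic data & holds\\
$q>2$ and $\sigma\le\frac12-\frac1q$ & global, for every datum & fails for every datum
\end{tabular}
\end{center}
The second line includes $B^{-1}_{\infty q}$ for $q\le2$, and the third includes $B^{-1}_{\infty q}$ for $2<q\le\infty$.

Theorem \ref{C} comes from a more precise fact: a solution can start from any datum and then stay close to any strong solution.

\begin{theorem}\label{F}
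Suppose that {\rm(U)} fails. Let $v$ be a strong solution on $[0,T]$, $T\le1$, let $u_0\in X$ and let $\eps>0$. Then there is a regular solution $u\in C((0,T],Y)$ such that $u(t)\to u_0$ in $S'$ as $t\to0$ and
$$
\|u-v\|_{\K_T}+\sup_{0<t\le T}t^{3/4}\|u(t)-v(t)\|_Y\le\eps,\qquad
\sup_{0<t\le T}\|u(t)-v(t)\|_X\le C\|u_0-v(0)\|_X+\eps,
$$
where $C=C(n,q,\omega)$. If $u_0\in X_0$, one can take $C=1$ and $u$ an $X$-solution. If in addition $u_0-v(0)=\PP\dv R$ for a symmetric matrix field $R\in L^1(\Omega)$, one can also arrange that $u\in L^2(\Omega\times(0,T))$.
\end{theorem}

We also find exactly how slowly a solution issuing from the zero datum can blow up as $t\to0$.

\begin{corollary}\label{rate}
The following are equivalent:

$(a)$ $\sum_j\omega_j^{-2}=\infty$;

$(b)$ there is a nonzero regular solution $u\in L^2(\Omega\times(0,1))$ such that $u(t)\to0$ in $S'$ as $t\to0$ and $\|u(t)\|_\infty\le2^j/\omega_j$ whenever $4^{-j-1}<t\le4^{-j}$.

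\noindent Moreover, for every $\eps>0$ there is such a solution with the last bound replaced by $\|u(t)\|_\infty\le\eps(t\ln(e/t))^{-1/2}$.
\end{corollary}

Compared with \cite{CLY}, Theorem \ref{C} replaces a dense set of specially built data by all data, gives global solutions, covers the whole space, and reaches the exact logarithmic endpoint. Compared with \cite{CDP}, the datum may be rough, it is attained in norm, and the Type I rate is replaced by the optimal rates of Corollary \ref{rate}. Theorem \ref{B} strengthens the norm inflation at one point proved in \cite{Wang,Cui} to generic non-existence. Global smooth solutions with data of infinite energy are also the subject of the recent preprint \cite{CH2}, whose text we have not been able to consult. We therefore claim no priority for the bare existence of such solutions; the content of Theorem \ref{C} lies in the continuity in norm, the bounds \eqref{Cb} and the exact range of weights. Our solutions are not asserted to be of Leray--Hopf type (see Remark \ref{energy}), and Theorem \ref{C} says nothing about the life span of the classical solution.

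Both Theorem \ref{B} and Theorem \ref{C} are derived from one construction, Lemma \ref{key}, in which a rapidly decaying shear wave removes a prescribed field from the solution. The underlying transfer from high to low frequencies is that of \cite{BP}. Its use to cancel or create a prescribed field, with the errors corrected in a subcritical norm, comes from \cite{CP,Pal,CDP}. Spreading the wave over many frequencies to gain smallness for $q>2$ appears in \cite{BP,Ger,Yon} and, for non-uniqueness, in \cite{CLY}. The frequencies in \cite{CLY} grow doubly exponentially, which is too sparse when $\sigma>0$. We instead use all dyadic frequencies but only one direction at a time, so that different frequencies do not interact at leading order. We then compose exact solutions, making the solution follow a prescribed polygonal path in $X$. This part is in the spirit of Nash's iteration \cite{Nash} and of the control method of Agrachev and Sarychev \cite{AS}. Square integrability is obtained from intermittent amplitudes, an idea taken from \cite{BV,CP}.

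Section 2 contains the preliminary estimates and the basic construction. Theorems \ref{A} and \ref{B} are proved in Sections 3 and 4, and the remaining results in Section 5.

\section{Preliminary estimates}

Constants $c,C$ and those implied by $\lesssim$ depend only on $n,q,\omega$ unless we say otherwise. For a matrix field $G$ we put $(\dv G)_i=\sum_j\partial_jG_{ij}$.

Fix a smooth, radial, radially nonincreasing function $\varphi$ on $\R^n$ with $\varphi(\zeta)=1$ for $|\zeta|\le\frac54$ and $\varphi(\zeta)=0$ for $|\zeta|\ge\frac32$. For $N\in\mathbb Z$ let $S_N$ be the Fourier multiplier with symbol $\varphi(2^{-N}\zeta)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. The symbol $\psi_j$ of $\Delta_j$ is nonnegative and equals $1$ for $\frac342^j\le|\zeta|\le\frac542^j$. We also put $\chi_L(x)=\varphi(x/L)$ if $\Omega=\R^n$, and $\chi_L=1$ if $\Omega=\T^n$.

Admissibility gives $\omega_j\le D(1+|j-k|)^{\log_2D}\omega_k$ for all $j,k$. Hence
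\begin{equation}\label{conv}
\|(2^{-j/2})_j\|_E<\infty,\qquad \Big\|\Big(\sum_k2^{-|j-k|}a_k\Big)_j\Big\|_E\lesssim\|a\|_E,\qquad \|u\|_X\lesssim\|u\|_\infty .
\end{equation}
Note also that $\sup_j|a_j|\le\|a\|_E$. We use the standard kernel bounds (see \cite{BCD,Lem})
\begin{gather}
\|e^{t\Delta}\PP\dv G\|_p\lesssim t^{-1/2}\|G\|_p\qquad(t>0,\ 1\le p\le\infty),\label{oseen}\\
\|\Delta_je^{t\Delta}g\|_\infty\lesssim e^{-c4^jt}\|\Delta_jg\|_\infty,\qquad
\|\Delta_je^{t\Delta}\PP\dv G\|_\infty\lesssim2^je^{-c4^jt}\|G\|_\infty\qquad(0\le t\le1).\label{block}
\end{gather}
Integrating \eqref{oseen} against $e^{-t}dt$ gives
\begin{equation}\label{res}
\|\PP\dv G\|_p\lesssim\|(1-\Delta)G\|_p .
\end{equation}
We write
$$
\LL G(t)=\int_0^te^{(t-s)\Delta}\PP\dv G(s)\,ds,\qquad B(u,v)=\LL(u\otimes v).
$$

\begin{lemma}\label{lin}
Let $0<T\le1$, and let suprema in $t$ be taken over $(0,T]$. Then:

$(1)$ $\|u\|_{\K_T}\lesssim\sup_tt^{1/4}\|u(t)\|_\infty$ and $\sup_t\|\LL G(t)\|_X\lesssim\sup_tt^{3/4}\|G(t)\|_\infty$.

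$(2)$ $\|e^{t\Delta}g\|_{\K_T}\lesssim\|g\|_X$ and $\|e^{t\Delta}g-g\|_X\lesssim t^{1/4}\|g\|_\infty$.

$(3)$ If $g\in X_0$, then $\|e^{t\Delta}g\|_{\K_T}+\|e^{T\Delta}g-g\|_X\to0$ as $T\to0$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{conv}, because $[u]_j\lesssim2^{-j/2}\sup_tt^{1/4}\|u(t)\|_\infty$ and, for use with \eqref{block},
$$
\int_0^te^{-c4^j(t-s)}s^{-3/4}ds\lesssim2^{-j/2}\int_0^t(t-s)^{-1/4}s^{-3/4}ds\lesssim2^{-j/2}.
$$
By \eqref{block}, $[e^{t\Delta}g]_j\lesssim\sum_k2^{-|j-k|}2^{-k}\|\Delta_kg\|_\infty$. Also $\|\Delta_j(e^{t\Delta}g-g)\|_\infty\lesssim\min\{1,4^jt\}\|g\|_\infty\le2^{j/2}t^{1/4}\|g\|_\infty$. These bounds give (2). For bounded $g$ the quantity in (3) is $O(T^{1/4})$, and (3) follows by density, since $e^{t\Delta}$ does not increase $\|\cdot\|_X$.
\end{proof}

By \eqref{oseen} and the contraction principle, every $v_0\in Y$ has a unique maximal strong solution $v$. It exists and satisfies $\|v(t)\|_Y\le2\|v_0\|_Y$ for $t\le c\|v_0\|_Y^{-2}$, and it can be continued as long as $\|v(t)\|_Y$ stays bounded. Since $v\otimes v$ is square integrable on compact time intervals, the energy equality holds and $\|v(t)\|_2$ is nonincreasing.

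\begin{lemma}\label{small}
If $\|v_0\|_Y$ is small enough, then $v$ is global and $\sup_{t\ge0}\|v(t)\|_Y\lesssim\|v_0\|_Y$.
\end{lemma}

\begin{proof}
Let $M(t)=\sup_{s\le t}\|v(s)\|_\infty$. Apply \eqref{duh} with $s=\max\{0,t-1\}$. As $e^\Delta$ maps $L^2$ to $L^\infty$, we get $M(t)\le C\|v_0\|_Y+CM(t)^2$. The claim follows by continuity.
\end{proof}

Next we need a discrete Hardy inequality, of the type considered in \cite{Bra}. Put
$$
W_m=\|\mathbf 1_{[0,m]}\|_E,\qquad \rho_m=\|(\omega_k^{-1})_{k\ge m}\|_{\ell^r}.
$$
The numbers $\rho_m$ are all finite if (U) holds and all infinite otherwise. By H\"older's inequality and its sharpness (for $q\le2$, by $\ell^q\subset\ell^2$),
\begin{equation}\label{rho}
\rho_m=\sup\big\{\|a\|_{\ell^2}/\|a\|_E:\ a\ne0\text{ finitely supported},\ a_k=0\text{ for }k<m\big\}.
\end{equation}
Admissibility gives
\begin{equation}\label{Wd}
W_{2m+1}\le2DW_m .
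\end{equation}

\begin{lemma}\label{hardy}
Condition {\rm(W)} holds if and only if $A:=\sup_mW_m\rho_m^2<\infty$. In that case
$$
\Big\|\Big(\sum_{k\ge j}a_k^2\Big)_j\Big\|_E\le4A\|a\|_E^2 .
$$
\end{lemma}

\begin{proof}
Restricting the sums to $m\le k\le2m$ and using \eqref{Wd}, we find $W_m\gtrsim(1+m)^{1/q}\omega_m$ and $\rho_m\gtrsim(1+m)^{1/r}/\omega_m$. So $W_m\rho_m^2\gtrsim(1+m)^{\sigma_q}/\omega_m$, and $A<\infty$ implies (W). Conversely, assume (W) and put $L=\omega_m^{1/\sigma_q}\gtrsim1+m$. Then $W_m\le(1+m)^{1/q}\omega_m\lesssim L^{1/q+\sigma_q}$. For $k\ge m$ we have $\omega_k\gtrsim\max\{L,1+k\}^{\sigma_q}$, and since $\sigma_q>1/r$ this gives $\rho_m\lesssim L^{1/r-\sigma_q}$. Hence $W_m\rho_m^2\lesssim1$.

To prove the inequality, split the nonnegative integers into the intervals $J_l=\{m:2^l\le W_m<2^{l+1}\}$, $l\ge0$. Put $c_l=\|a\mathbf 1_{J_l}\|_E$, so that $\|c\|_{\ell^q}=\|a\|_E$. By \eqref{rho}, $\sum_{k\in J_l}a_k^2\le A2^{-l}c_l^2$. Since $\|\mathbf 1_{J_l}\|_E\le2^{l+1}$, the sequence $b_j=\sum_{k\ge j}a_k^2$ satisfies
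$$
\|b\mathbf 1_{J_l}\|_E\le2A\sum_{l'\ge l}2^{l-l'}c_{l'}^2 .
$$
Young's inequality gives $\|b\|_E\le4A\|(c_l^2)\|_{\ell^q}\le4A\|c\|_{\ell^q}^2$.
\end{proof}

We introduce the linear space
$$
\D=\{\PP\dv R:\ R\in C_c^\infty(\Omega)\text{ a symmetric matrix field}\}\subset Y .
$$
For $f\in\D$ let $|f|_\D$ be the infimum of $\|R\|_1$ over all such representations of $f$. This is a seminorm.

\begin{lemma}\label{dense}
$(1)$ $\D$ is dense in $X_0$ and in $Y$.

$(2)$ If $g\in X_0$ and $g=\PP\dv R$ with $R\in L^1$ symmetric, there are $g_k\in\D$ such that $g_k\to g$ in $X$ and $\sum_k|g_{k+1}-g_k|_\D^{1/2}<\infty$.

$(3)$ Every $g\in X$ is the limit in $S'$ of a sequence $g_k\in\D$ with $\|g_k\|_X\lesssim\|g\|_X$.
\end{lemma}

\begin{proof}
(1) The operators $S_N$ are uniformly bounded for $\|\cdot\|_X$ and $\|\cdot\|_Y$. By approximation with test functions, $b=(S_N-S_{-N})g$ tends to $g$ as $N\to\infty$, in $X$ if $g\in X_0$ and in $Y$ if $g\in Y$. (On $\T^n$ we have $S_{-N}g=0$ for $N\ge1$.) Now $b=\PP\dv R$ with $R=\nabla\Delta^{-1}b+(\nabla\Delta^{-1}b)^T$. The field $R$ and all its derivatives lie in $C_0$, and also in $L^2$ if $g\in Y$. By \eqref{res}, $\PP\dv(\chi_LR)\to b$ as $L\to\infty$, in $L^\infty$ and in $Y$ respectively.

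(2) The field $S_kR$ and all its derivatives lie in $L^1\cap C_0$. So for $L_k$ large enough, $R_k=\chi_{L_k}S_kR$ satisfies $R_k\to R$ in $L^1$ and $\|\PP\dv R_k-S_kg\|_\infty\to0$. Take a subsequence of $\PP\dv R_k$.

(3) On $\T^n$ take $g_k=S_kg$. On $\R^n$ let $g\ne0$ and write $S_kg=b+b'$ with $b=S_0g$. The smooth antisymmetric matrix fields
$$
A_{ij}(x)=\int_0^1s^{n-2}\big(b_i(sx)x_j-b_j(sx)x_i\big)\,ds,\qquad A'_{ij}=\Delta^{-1}(\partial_jb'_i-\partial_ib'_j)
$$
satisfy $\dv A=b$, $\dv A'=b'$, $|A(x)|\lesssim|x|\|g\|_X$ and $A'\in L^\infty$. Thus
$$
\tilde g_k=\dv\big(\chi_L(A+A')\big)=\chi_LS_kg+(A+A')\nabla\chi_L
$$
is a divergence-free test function. We have $\|\Delta_j(\chi_LS_kg)\|_\infty\le\|\Delta_jS_kg\|_\infty+CL^{-1}\|S_kg\|_\infty$. Hence $\|\tilde g_k\|_X\lesssim\|g\|_X$ if $L=L_k\ge k$ is large. Since $\tilde g_k=S_kg$ for $|x|\le k$, this bounded sequence tends to $g$ in $S'$. Finally approximate $\tilde g_k$ by means of (1).
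\end{proof}

We come to the basic construction. Let
$$
\Xi=\{e_i:1\le i\le n\}\cup\{(e_i\pm e_j)/\sqrt2:1\le i<j\le n\}.
$$
For each $\xi\in\Xi$ fix $\eta\in\Xi$ orthogonal to $\xi$, and $\kappa\in\{1,\sqrt2\}$ with $\kappa\eta\in\mathbb Z^n$. We write $\partial_\xi=\xi\cdot\nabla$ and $\partial_\eta=\eta\cdot\nabla$.

\begin{lemma}\label{key}
There is $c_0>0$, and for each $M_0>0$ there is $C_*\ge1$, with the following property. Let $v$ be a strong solution on $[0,T]$, $T\le1$, such that $M=\sup_t\|v(t)\|_\infty$ satisfies $M^2T\le M_0$. Let $\xi\in\Xi$, let $\Gamma\in C_c^\infty(\Omega)$ be real, and put
$$
F=\PP\dv(\Gamma^2\xi\otimes\xi),\qquad \Lambda=1+M+\sum_{|\alpha|\le3}\|\partial^\alpha\Gamma\|_Y .
$$
Let $K\in\mathbb N$, and let $a$ be a finitely supported real sequence with $\sum_ka_k^2=1$ and $a_k=0$ for $k<K$. Assume that
$$
\|\Gamma\|_\infty\|a\|_E\le c_0,\qquad \delta:=C_*\Lambda^42^{-K/2}\le1 .
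$$
Then there are a strong solution $u$ on $[0,T]$ and a function $\theta:[0,T]\to[0,1]$ with $\theta(0)=1$ such that $u(0)-v(0)\in\D$ and
\begin{gather}
\sup_{0\le t\le T}\|u(t)-v(t)-\theta(t)F\|_X+\|u-v\|_{\K_T}\le C\|\Gamma\|_\infty\|a\|_E+\delta,\label{k1}\\
\sup_{0<t\le T}t^{3/4}\|u(t)-v(t)\|_Y\le\delta,\qquad \|u-v\|_{L^2(\Omega\times(0,T))}\le4\|\Gamma\|_2+\delta,\label{k2}\\
|u(0)-v(0)-F|_\D\le C\big(\|\Gamma\|_1+2^{-K}\|\nabla\Gamma\|_1\big).\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\delta_0=\Lambda^42^{-K/2}\le1/C_*$ and $\beta(t)=2^{-K/2}t^{-1/4}$. Constants denoted by $C'$ may depend on $M_0$, but not on $C_*$.

\emph{Step 1: the profile.} Let $\lambda_k=\kappa2^k$ and define
\begin{gather*}
H(t,y)=-2\sum_ka_k\lambda_k^{-1}e^{-\lambda_k^2t}\cos\lambda_ky,\qquad
h=H_{yy}=2\sum_ka_k\lambda_ke^{-\lambda_k^2t}\cos\lambda_ky,\\
\theta(t)=\sum_ka_k^2e^{-2\lambda_k^2t}.
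\end{gather*}
Then $H_t=H_{yy}$, and the mean of $h^2$ in $y$ is $-\theta'(t)$. Let $P(t,\cdot)$ be the periodic primitive of $h^2+\theta'$ with mean zero. For $l\le k$, a nonzero frequency $\lambda_k\pm\lambda_l$ is at least $\lambda_k/2$. Expanding $h^2$ we therefore get
$$
|P|\lesssim\sum_{K\le l\le k}\lambda_le^{-\lambda_k^2t}\lesssim\sum_{k\ge K}\lambda_ke^{-\lambda_k^2t}.
$$
Use $(1+s)e^{-s^2}\lesssim s^{-1/2}$ with $s=\lambda_k\sqrt t$, and also $\sum_k\lambda_k\sqrt t\,e^{-\lambda_k^2t}\lesssim1$. For $0<t\le1$ this gives
\begin{equation}\label{prof}
\theta+|H|+|H_y|+\sqrt t\,(|h|+|P|)\lesssim\beta,\qquad \sqrt t\,|h|\lesssim\sup_k|a_k|\le\min\{1,\|a\|_E\}.
\end{equation}
Moreover,
\begin{equation}\label{hL2}
\int_0^\infty\sup_y|h|^2dt\le4\sum_{k,l}|a_k||a_l|\frac{\lambda_k\lambda_l}{\lambda_k^2+\lambda_l^2}\le4\sum_{k,l}2^{-|k-l|}|a_k||a_l|\le12 .
\end{equation}
From now on $H,H_y,h,P$ are evaluated at $y=\eta\cdot x$. They are then functions on $\Omega$ which are annihilated by $\partial_\xi$.

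\emph{Step 2: the wave.} For a scalar test function $\Phi$ define the symmetric matrix field
$$
\mathcal S\Phi=\partial_\eta\Phi\,(\xi\otimes\eta+\eta\otimes\xi)-2\partial_\xi\Phi\,\eta\otimes\eta .
$$
The field $\dv\mathcal S\Phi=\xi\,\partial_\eta^2\Phi-\eta\,\partial_\xi\partial_\eta\Phi$ is divergence free, so it equals $\PP\dv\mathcal S\Phi$ and lies in $\D$. We take
$$
\Phi=\Gamma H,\qquad V=\dv\mathcal S\Phi,\qquad b=\theta F+V=\Gamma h\,\xi+b',
$$
where the last equality defines $b'$. By \eqref{res}, $\|F\|_Y+\|\nabla F\|_Y\lesssim\Lambda^2$. The field $V-\Gamma h\xi$ is a sum of derivatives of $\Gamma$ multiplied by $H$ or $H_y$. So \eqref{prof} yields
\begin{equation}\label{bb}
\|b'\|_Y\lesssim\Lambda^2\beta,\qquad \|b\|_Y\lesssim\Lambda^2t^{-1/2}\beta,\qquad \sqrt t\,\|b\|_\infty\lesssim c_0+\delta_0 .
\end{equation}

Let $\Phi_k$ and $V_k$ be the terms of $\Phi$ and $V$ with index $k$, and let $d_k=|a_k|(\|\Gamma\|_\infty+2^{-k}\Lambda)$. Then $\|\Phi_k(t)\|_\infty\lesssim2^{-k}d_k$ and $\|V_k(t)\|_\infty\lesssim2^ke^{-4^kt}d_k$. Since $V_k$ consists of second derivatives of $\Phi_k$, we also have $\|\Delta_jV_k(t)\|_\infty\lesssim4^j2^{-k}d_k$. Hence
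$$
2^{-j}\|\Delta_jV_k(t)\|_\infty+[V_k]_j\lesssim2^{-|j-k|}d_k ,
$$
and \eqref{conv} gives
\begin{equation}\label{VX}
\sup_{0\le t\le T}\|V(t)\|_X+\|V\|_{\K_T}\lesssim\|d\|_E\lesssim\|\Gamma\|_\infty\|a\|_E+\delta_0 .
\end{equation}

The function $y\mapsto|H_y(0,y)|$ has period $\ell=2\pi/\lambda_K$, and its mean is at most $\sqrt2$ by the Cauchy--Schwarz inequality. Translate $x$ by $s\eta$ and average over $s\in[0,\ell]$ to obtain
$$
\int_\Omega|\Gamma(x)||H_y(0,\eta\cdot x)|\,dx\le\sqrt2\int_\Omega\sup_{0\le s\le\ell}|\Gamma(x+s\eta)|\,dx\le\sqrt2\,(\|\Gamma\|_1+\ell\|\nabla\Gamma\|_1).
$$
As $|H|\lesssim2^{-K}$, it follows that
\begin{equation}\label{VD}
|V(0)|_\D\le\|\mathcal S\Phi(0)\|_1\lesssim\|\Gamma\|_1+2^{-K}\|\nabla\Gamma\|_1 .
\end{equation}

\emph{Step 3: the error.} Put $G_0=P\,[\partial_\xi(\Gamma^2)\,\xi\otimes\eta-\partial_\eta(\Gamma^2)\,\xi\otimes\xi]$. Then
$$
\dv G_0=(h^2+\theta')\,\partial_\xi(\Gamma^2)\,\xi=\dv\big((h^2+\theta')\Gamma^2\xi\otimes\xi\big).
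$$
This gives the main cancellation, $\theta'F+\PP\dv(\Gamma^2h^2\xi\otimes\xi)=\PP\dv G_0$. Consequently
$$
(\partial_t-\Delta)b+\PP\dv(b\otimes b+v\otimes b+b\otimes v)=\PP\dv G,
$$
where
$$
G=G_0-\theta\nabla F-\mathcal S\big(2H_y\partial_\eta\Gamma+H\Delta\Gamma\big)+\big(b\otimes b-\Gamma^2h^2\xi\otimes\xi\big)+(v\otimes b+b\otimes v).
$$
By \eqref{prof}, the first three terms have $Y$-norm $\lesssim\Lambda^2t^{-1/2}\beta$. By \eqref{bb} and $\|\Gamma h\|_\infty\lesssim\Lambda t^{-1/2}$, the fourth has norm $\lesssim\Lambda^3t^{-1/2}\beta+\Lambda^4\beta^2$, and the fifth has norm $\lesssim\Lambda^3t^{-1/2}\beta$. Since $\beta\le t^{-1/2}$,
\begin{equation}\label{G}
\|G(t)\|_Y\lesssim\delta_0t^{-3/4}.
\end{equation}

\emph{Step 4: the exact solution.} Let $u$ be the maximal strong solution with datum $v(0)+F+V(0)$. As long as $u$ exists and $t\le T$, the field $z=u-v-b$ is continuous in $Y$ and satisfies
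$$
z=-\LL\tilde G,\qquad \tilde G=G+(v+b)\otimes z+z\otimes(v+b)+z\otimes z .
$$
For $\gamma\ge1$ put $\mu(t)=\sup_{s\le t}e^{-\gamma s/T}s^{1/4}\|z(s)\|_Y$. We have
$$
t^{1/4}\int_0^t(t-s)^{-1/2}s^{-3/4}ds\lesssim1,\qquad
t^{1/4}\int_0^t(t-s)^{-1/2}e^{-\gamma(t-s)/T}s^{-1/4}ds\lesssim\gamma^{-1/4}\sqrt T,
$$
the second by $e^{-x}\le x^{-1/4}$. Thus \eqref{oseen}, \eqref{bb} and \eqref{G} give
$$
\mu\le C\delta_0+C\big(\gamma^{-1/4}\sqrt{M_0}+c_0+\delta_0\big)\mu+Ce^\gamma\mu^2 .
$$
Choose $c_0$ small, $\gamma=\gamma(M_0)$ large and $C_*$ large, so that the coefficient of $\mu$ on the right is at most $\frac12$. The function $\mu$ is continuous and $\mu(0)=0$. So if $C_*$ is large enough in terms of $\gamma$, then $\mu\le4C\delta_0$ throughout. It follows that $u$ exists on $[0,T]$ and
$$
\|z(t)\|_Y\le C'\delta_0t^{-1/4}.
$$
Since $M\le\sqrt{M_0/t}$, we obtain $\|\tilde G(t)\|_\infty\le C'\delta_0t^{-3/4}$. By Lemma \ref{lin}(1),
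$$
\sup_t\|z(t)\|_X+\|z\|_{\K_T}+\|\theta F\|_{\K_T}\le C'\delta_0 .
$$
We now enlarge $C_*$ to absorb the constants $C'$. The last bound and \eqref{VX} give \eqref{k1}. From $u-v=b+z=\Gamma h\xi+b'+z$, \eqref{bb} and \eqref{hL2} we get \eqref{k2}. Finally \eqref{k3} is \eqref{VD}.
\end{proof}

\section{The proof of Theorem \ref{A}}

In this section we assume (U). We shall use the bilinear estimate of Koch and Tataru (\cite{KT}; see also \cite[Chapter 16]{Lem}). With
$$
\|u\|_{Z_T}=\sup_{0<t\le T}\sqrt t\,\|u(t)\|_\infty+\sup_{x\in\R^n,\ 0<t\le T}\Big(t^{-n/2}\int_0^t\!\!\int_{|y-x|<\sqrt t}|u(y,s)|^2dy\,ds\Big)^{1/2},
$$
it states that
\begin{equation}\label{KT}
\|B(u,v)\|_{Z_T}\le C_Z\|u\|_{Z_T}\|v\|_{Z_T},\qquad C_Z=C_Z(n).
\end{equation}
Since $\int_0^T\|u\|_\infty^2dt\le\sum_j[u]_j^2$, we have
\begin{equation}\label{ZK}
\|u\|_{Z_T}\lesssim\|([u]_j)_j\|_{\ell^2}\le\rho_0\|u\|_{\K_T}.
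\end{equation}
Let $\eps_Z=1/(8C_Z)$ and $\NN_T=\{g\in X:\|e^{t\Delta}g\|_{Z_T}<\eps_Z\}$ for $0<T\le1$. These sets increase as $T$ decreases. By \eqref{ZK} and Lemma \ref{lin}, they are open in $X$ and their union contains $X_0$.

For $g\in\NN_T$ the contraction principle gives exactly one solution $U(g)$ of $u=e^{t\Delta}g-B(u,u)$ with $\|u\|_{Z_T}\le2\eps_Z$. This is the Koch--Tataru solution. It is regular, it is consistent under shortening $T$, and
\begin{equation}\label{Ulip}
\sqrt t\,\|U(g)(t)-U(g')(t)\|_\infty\lesssim\|g-g'\|_X\qquad(g,g'\in\NN_T,\ 0<t\le T).
\end{equation}
The next lemma uses the restarting argument of Brezis \cite{Bre}, as do \cite{Miu,CLY}.

\begin{lemma}\label{uniq}
If $u$ is an $X$-solution on $(0,T]$ with datum $u_0\in\NN_T$, then $u=U(u_0)$.
\end{lemma}

\begin{proof}
For small $s>0$ we have $u(s)\in\NN_T$. The field $u(s+\cdot)$ is bounded, so its $Z_\tau$-norm is at most $2\eps_Z$ for small $\tau$. Hence it equals $U(u(s))$ on $(0,\tau]$, and then on $(0,T-s]$. Let $s\to0$ and use \eqref{Ulip}.
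\end{proof}

\begin{lemma}\label{bil}
If {\rm(W)} holds and $0<T\le1$, then
$$
\|B(u,v)\|_{\K_T}+\sup_{0<t\le T}\|B(u,v)(t)\|_X\lesssim\|u\|_{\K_T}\|v\|_{\K_T}.
$$
\end{lemma}

\begin{proof}
We may assume that both norms on the right equal $1$. Put $c_k=[u]_k[v]_k$, so that $\|u\otimes v\|_\infty\le4^kc_k$ on $I_k$. For $t\in I_j$ and $k\ge j$ we have $\int_{I_k\cap(0,t)}(t-s)^{-1/2}ds\lesssim2^j4^{-k}$. For all $t,j,k$ we have $\int_{I_k\cap(0,t)}e^{-c4^j(t-s)}ds\lesssim\min\{4^{-j},4^{-k}\}$. So by \eqref{oseen} and \eqref{block},
$$
[B(u,v)]_j+2^{-j}\|\Delta_jB(u,v)(t)\|_\infty\lesssim\sum_{k\ge j}c_k+\sum_{k<j}4^{k-j}c_k .
$$
The first sum is bounded in $E$ by Lemma \ref{hardy}, because $2c_k\le[u]_k^2+[v]_k^2$. The second is bounded in $E$ by \eqref{conv}, because $\|c\|_E\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{uniq}, two $X$-solutions with the same datum in $X_0$ agree near $t=0$, and hence everywhere. This proves (1).

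Assume (W). By Lemma \ref{lin} we can choose $T$ so that $\|e^{t\Delta}g\|_{\K_T}$ is as small as we like for all $g$ in a neighborhood of $u_0$ in $X_0$. By Lemma \ref{bil}, the map $u\mapsto e^{t\Delta}g-B(u,u)$ is then a contraction on a small ball of $C_0$-valued fields in $\K_T$. Its fixed point $u$ is a regular solution and is Lipschitz in $g$, in $\K_T$ and, by Lemma \ref{bil} again, in $L^\infty((0,T),X)$. Moreover $\|u\|_{\K_\tau}\le2\|e^{t\Delta}g\|_{\K_\tau}$ for $\tau\le T$. Hence
$$
\|u(\tau)-g\|_X\le\|e^{\tau\Delta}g-g\|_X+C\|u\|_{\K_\tau}^2\to0\qquad(\tau\to0),
$$
and $u\in C([0,T],X_0)$. This proves (2).
\end{proof}

\section{The proof of Theorem \ref{B}}

In this section (U) holds and (W) fails. We show that norm inflation occurs near every datum and then apply Baire's theorem, a way of passing to generic data that is familiar for dispersive equations \cite{ST}. First we need a bounded amplitude which excites all frequencies up to $2^m$.

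\begin{lemma}\label{saw}
For each $m\ge1$ there is a real $\Gamma_m\in C_c^\infty(\Omega)$ such that
$$
\|\Gamma_m\|_\infty\le2,\qquad \sum_{|\alpha|\le3}\|\partial^\alpha\Gamma_m\|_Y\lesssim2^{3m},\qquad
\|\PP\dv(\Gamma_m^2e_1\otimes e_1)\|_X\ge cW_m-C .
$$
\end{lemma}

\begin{proof}
The partial sums of $\sum_{l\ge1}l^{-1}\sin ly$ are bounded in modulus by $5$. With $\nu=e_1+e_2$ put
$$
\gamma_m(x)=1+\frac1{10}\sum_{l=1}^{2^m}\frac{\sin(l\nu\cdot x)}l\in\Big[\frac12,\frac32\Big],\qquad \Gamma_m=\chi_1\sqrt{\gamma_m}.
$$
The first two bounds follow from $\|\partial^\alpha\gamma_m\|_\infty\lesssim2^{m|\alpha|}$, $|\alpha|\le3$. For $2\le j\le m$,
$$
\Delta_j\PP\dv(\gamma_me_1\otimes e_1)(0)=\frac{e_1-e_2}{20}\sum_{l=1}^{2^m}\psi_j(l\nu),
$$
and this vector has length at least $c2^j$. The kernel $k_j$ of $\Delta_j\PP\dv$ satisfies $\int|x||k_j(x)|dx\lesssim1$, and $|\chi_1^2(x)-1|\lesssim|x|$. So replacing $\gamma_m$ by $\Gamma_m^2$ changes the value at $0$ by $O(1)$. Therefore
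$$
2^{-j}\|\Delta_j\PP\dv(\Gamma_m^2e_1\otimes e_1)\|_\infty\ge c-C2^{-j}\qquad(0\le j\le m),
$$
the cases $j=0,1$ being trivial for large $C$. Take the norm in $E$.
\end{proof}

\begin{lemma}\label{infl}
For every $v_0\in Y$ and $\eps\in(0,1)$ there is a strong solution $u$ on an interval $[0,T]$ with $T\le\eps$ such that $\|u(0)-v_0\|_X\le\eps$ and $\|u(T)\|_X\ge1/\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{hardy} we can let $K\to\infty$ along a sequence on which $W_K\rho_K^2\to\infty$. Put $m=\lfloor K/200\rfloor$ and $T=2^{-K/2}\le2^{-100m}$. By \eqref{Wd}, $W_m\gtrsim W_K$. By \eqref{rho} there is a sequence $a$ as in Lemma \ref{key} with $\|a\|_E\le2/\rho_K$. Fix $0<\eps'\le\min\{1,c_0/4\}$ and take $\xi=e_1$, $\Gamma=\eps'\rho_K\Gamma_m$. Then $\|\Gamma\|_\infty\|a\|_E\le4\eps'$. Since $\rho_K\le\rho_0<\infty$, Lemma \ref{saw} and \eqref{res} show that $F=\PP\dv(\Gamma^2e_1\otimes e_1)$ satisfies
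$$
\|F\|_X\ge\eps'^2(cW_K\rho_K^2-C\rho_0^2)\to\infty,\qquad \|F\|_Y\lesssim2^{6m}.
$$

Let $v$ be the strong solution with datum $v_0-F$. For large $K$ it exists on $[0,T]$, and in the notation of Lemma \ref{key} we have $M\le\Lambda\lesssim2^{6m}$ and $M^2T\le1$. With $M_0=1$,
$$
\delta\le\delta T^{-3/4}\lesssim2^{24m-K/8}\le2^{-m}.
$$
So Lemma \ref{key} applies. By \eqref{k1} at $t=0$ and by \eqref{k2}, the resulting solution satisfies
$$
\|u(0)-v_0\|_X\le C\eps'+o(1),\qquad \|u(T)-v(T)\|_X=o(1).
$$
By Lemma \ref{lin}(2) and \eqref{oseen}, $\|v(T)-v(0)\|_X\lesssim MT^{1/4}+M^2T^{1/2}=o(1)$. Hence $\|u(T)\|_X\ge\|F\|_X-\|v_0\|_X-o(1)\to\infty$. It remains to take $\eps'$ small and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For integers $l\ge1$ let
$$
\mathscr O_l=\bigcup_{0<T<1/l}\{g\in X_0\cap\NN_T:\ \|U(g)(T)\|_X>l\}.
$$
This set is open in $X_0$ by \eqref{Ulip} and $\|\cdot\|_X\lesssim\|\cdot\|_\infty$.

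To see that it is dense, let $v_0\in Y$ and choose $T_0<1/l$ with $v_0\in\NN_{T_0}$. For small $\eps$ the solution $u$ of Lemma \ref{infl} has $T\le T_0$, $u(0)\in\NN_{T_0}\subset\NN_T$ and $\|u(T)\|_X>l$. By Lemma \ref{uniq}, $u=U(u(0))$, so $u(0)\in\mathscr O_l$. Thus the closure of $\mathscr O_l$ contains $Y$, which is dense in $X_0$ by Lemma \ref{dense}.

By Baire's theorem $\bigcap_l\mathscr O_l$ is a dense $G_\delta$ set. For $g$ in this set, $\limsup_{t\to0}\|U(g)(t)\|_X=\infty$. An $X$-solution with datum $g$ would be bounded in $X$ near $t=0$ and would equal $U(g)$ there by Lemma \ref{uniq}. So none exists.
\end{proof}

\section{The proofs of Theorems \ref{C} and \ref{F}}

Until the proof of Corollary \ref{rate} we assume that (U) fails. By \eqref{rho}, for every $K$ the sequence $a$ in Lemma \ref{key} can then be chosen with
\begin{equation}\label{cheap}
\|a\|_E\le1/K .
\end{equation}
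Fix $0<T\le1$ and put
$$
\|z\|_*=\|z\|_{\K_T}+\sup_{0<t\le T}t^{3/4}\|z(t)\|_Y,\qquad \|f\|_{X,\D}=\|f\|_X+|f|_\D\quad(f\in\D).
$$
We write $[f,g]$ for the segment joining $f$ and $g$ in $X$, and $L^2_{t,x}$ for $L^2(\Omega\times(0,T))$.

Let $f\in\D$, $Q\subset X$ and $\mathcal E\ge0$. We call $(f,Q,\mathcal E)$ \emph{attainable} if for every strong solution $v$ on $[0,T]$ and every $\eps>0$ there is a strong solution $v+z$ on $[0,T]$ with $z(0)\in\D$ and
\begin{equation}\label{att}
\|z(0)-f\|_{X,\D}\le\eps,\qquad \sup_{0\le t\le T}\dist_X(z(t),Q)\le\eps,\qquad \|z\|_*\le\eps,\qquad \|z\|_{L^2_{t,x}}^2\le\mathcal E+\eps .
\end{equation}
In words, an initial displacement close to $f$ can be removed in an arbitrarily short time, along a path close to $Q$. The notion is clearly stable under limits: if each $(f,Q_l,\mathcal E_l)$ is attainable, $\sup_{g\in Q_l}\dist_X(g,Q)\to0$ and $\limsup_l\mathcal E_l\le\mathcal E$, then $(f,Q,\mathcal E)$ is attainable.

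\begin{lemma}\label{cat}
If $(f_1,Q_1,\mathcal E_1)$ and $(f_2,Q_2,\mathcal E_2)$ are attainable, then so is
$$
\big(f_1+f_2,\ Q_1\cup(f_1+Q_2),\ \mathcal E_1+\mathcal E_2\big).
$$
\end{lemma}

\begin{proof}
Given $v$ and $\eps$, obtain $z_1$ from the first triple. By continuity there is $\tau>0$ such that $\|z_1(t)-f_1\|_X\le2\eps$ for $t\le\tau$. Apply the second triple to the strong solution $v+z_1$, with accuracy $\eps'\le\eps$, to obtain $z_2$. Let $z=z_1+z_2$.

For $t\le\tau$, $z(t)$ is within $3\eps$ of $f_1+Q_2$. For $t\ge\tau$ it is within $\eps+C\eps'\tau^{-3/4}$ of $Q_1$. Furthermore
$$
\Big|\int_0^T\!\!\int_\Omega z_1\cdot z_2\,dx\,dt\Big|\le\sup_t\|z_1(t)\|_2\int_0^T\eps't^{-3/4}dt\le4\eps'\sup_t\|z_1(t)\|_2 .
$$
So for $\eps'$ small, $z$ satisfies \eqref{att} for the new triple with $3\eps$ in place of $\eps$.
\end{proof}

\begin{lemma}\label{one}
Let $\xi\in\Xi$, let $\Gamma\in C_c^\infty(\Omega)$ be real, and let $F=\PP\dv(\Gamma^2\xi\otimes\xi)$. Then $(F,[0,F],16\|\Gamma\|_2^2)$ is attainable.
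\end{lemma}

\begin{proof}
To make the right side of \eqref{k3} small we first concentrate the amplitude. Given $\eps'>0$, choose a smooth $2\pi$-periodic function $\phi$ such that $\phi^2$ has mean $1$ and $|\phi|$ has mean at most $\eps'$. For $\mu\in\kappa\mathbb N$ put
$$
\Gamma^\mu(x)=\Gamma(x)\phi(\mu\eta\cdot x),\qquad F^\mu=\PP\dv\big((\Gamma^\mu)^2\xi\otimes\xi\big).
$$
We claim that, as $\mu\to\infty$,
\begin{equation}\label{mu}
\|\Gamma^\mu\|_2\to\|\Gamma\|_2,\qquad \limsup\|\Gamma^\mu\|_1\le\eps'\|\Gamma\|_1,\qquad \|F^\mu-F\|_{X,\D}\to0 .
\end{equation}
The first two statements hold because rapidly oscillating periodic functions converge weakly to their means. For the third, let $\Theta$ be periodic with $\Theta''=\phi^2-1$, and let $\Psi=\mu^{-2}\Gamma^2\Theta(\mu\eta\cdot x)$. The symmetric matrix field
$$
A=\partial_\eta^2\Psi\,\xi\otimes\xi-\partial_\xi\partial_\eta\Psi\,(\xi\otimes\eta+\eta\otimes\xi)+\partial_\xi^2\Psi\,\eta\otimes\eta
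$$
has $\dv A=0$. Hence $F^\mu-F=\PP\dv R'$ with $R'=((\Gamma^\mu)^2-\Gamma^2)\xi\otimes\xi-A$. The leading terms in $R'$ cancel, so $\|R'\|_\infty=O(\mu^{-1})$ and $\|\nabla R'\|_\infty=O(1)$, with constants depending on $\Gamma$ and $\phi$. Also $\supp R'\subset\supp\Gamma$. Thus $|F^\mu-F|_\D=O(\mu^{-1})$, and by Bernstein's inequality
$$
2^{-j}\|\Delta_j(F^\mu-F)\|_\infty=O(\min\{\mu^{-1},2^{-j}\})=O(\mu^{-1/2}2^{-j/2}).
$$
This proves \eqref{mu}.

Now let $v$ be a strong solution on $[0,T]$. For fixed $\mu$, apply Lemma \ref{key} to $v$ and $\Gamma^\mu$, with $a$ as in \eqref{cheap}. Its hypotheses hold for large $K$. As $K\to\infty$, the field $z=u-v$ satisfies $\|z\|_*\to0$, $\sup_t\dist_X(z(t),[0,F^\mu])\to0$, and
$$
\limsup\|z(0)-F^\mu\|_{X,\D}\le C\|\Gamma^\mu\|_1,\qquad \limsup\|z\|_{L^2_{t,x}}\le4\|\Gamma^\mu\|_2 .
$$
We obtain \eqref{att} by taking first $\eps'$ small, then $\mu$ large, and then $K$ large.
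\end{proof}

\begin{lemma}\label{all}
There is $C_1=C_1(n)$ such that $(f,[0,f],C_1|f|_\D)$ is attainable for every $f\in\D$.
\end{lemma}

\begin{proof}
Let $f=\PP\dv R$ with $R\in C_c^\infty(\Omega)$ symmetric. Put $R_\xi=R_{ii}$ for $\xi=e_i$, and $R_\xi=\pm R_{ij}$ for $\xi=(e_i\pm e_j)/\sqrt2$. Then
$$
\sum_{\xi\in\Xi}R_\xi\,\xi\otimes\xi=R,\qquad \sum_{\xi\in\Xi}\xi\otimes\xi=nI,\qquad |R_\xi|\le|R|,
$$
where $|R|$ is the Euclidean norm. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\supp R$, take $\gamma>0$, and set
$$
\varrho=(4|R|^2+\gamma^2)^{1/2},\qquad \Gamma_\xi=\chi\,(\varrho+R_\xi)^{1/2}\in C_c^\infty(\Omega),\qquad F_\xi=\PP\dv(\Gamma_\xi^2\,\xi\otimes\xi).
$$
We have $\sum_\xi\Gamma_\xi^2\,\xi\otimes\xi=R+n\chi^2\varrho I$. Since $\PP$ annihilates gradients, $\sum_\xi F_\xi=f$. Taking traces,
$$
\mathcal E:=16\sum_\xi\|\Gamma_\xi\|_2^2\le C_1(\|R\|_1+\gamma\|\chi\|_2^2).
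$$

Let $L$ be a positive integer. By Lemma \ref{one}, each triple $(F_\xi/L,[0,F_\xi/L],16\|\Gamma_\xi\|_2^2/L)$ is attainable. Join these triples by Lemma \ref{cat}, running through $\Xi$ once and repeating this cycle $L$ times in all. We find that $(f,Q_L,\mathcal E)$ is attainable, where $Q_L$ is a polygonal path through the points $lf/L$, $0\le l\le L$. Every point of $Q_L$ is within $L^{-1}\sum_\xi\|F_\xi\|_X$ of $[0,f]$. Let $L\to\infty$, then $\gamma\to0$, and finally take the infimum over $R$.
\end{proof}

We now join infinitely many such steps, working backwards towards $t=0$.

\begin{lemma}\label{path}
Let $v$ be a strong solution on $[0,T]$, let $\eps>0$, and let $g_0=0,g_1,g_2,\dots$ be any sequence in $\D$. There are a regular solution $u\in C((0,T],Y)$ and times $T=\tau_0>\tau_1>\cdots\to0$ such that $\|u-v\|_*\le\eps$ and
$$
\dist_X\big(u(t)-v(t),[g_k,g_{k+1}]\big)\le C2^{-k}\eps\qquad\text{for }\tau_{k+1}\le t\le\tau_k .
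$$
If $\sum_k|g_{k+1}-g_k|_\D^{1/2}<\infty$, then $u\in L^2_{t,x}$.
\end{lemma}

\begin{proof}
We construct strong solutions $v+z_k$ on $[0,T]$ and positive numbers $\eps_k,\tau_k$ such that
\begin{equation}\label{ind}
z_k(0)\in\D,\qquad \|z_k(0)-g_k\|_{X,\D}\le\eps_k,\qquad \|z_k(t)-g_k\|_X\le2\eps_k\quad(0\le t\le\tau_k).
\end{equation}
Start with $z_0=0$, $\eps_0=\eps$, $\tau_0=T$. Given step $k$, put
$$
\eps_{k+1}=\tfrac12\eps_k\tau_k^{3/4},\qquad f_k=g_{k+1}-z_k(0)\in\D .
$$
Apply Lemma \ref{all} to $f_k$ and the strong solution $v+z_k$, with accuracy $\eps_{k+1}$, and call the resulting solution $v+z_{k+1}$. The first two conditions in \eqref{ind} then hold for $k+1$. The third holds by continuity for some $\tau_{k+1}\le\tau_k/2$.

We have $\eps_{k+1}\le\eps_k/2$ and $\|z_{k+1}-z_k\|_*\le\eps_{k+1}$. So $z_k$ converges to a field $z$ with $\|z\|_*\le\eps$. The convergence holds in $C([s,T],Y)$ for every $s>0$. We may therefore pass to the limit in \eqref{duh}, and $u=v+z$ is a regular solution.

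Let $\tau_{k+1}\le t\le\tau_k$. Then
$$
\|z(t)-z_{k+1}(t)\|_Y\le\tau_{k+1}^{-3/4}\sum_{l\ge k+2}\eps_l\le\eps_{k+1}.
$$
Also $z_{k+1}(t)-z_k(t)$ is within $\eps_{k+1}$ of $[0,f_k]$. By \eqref{ind}, $z_k(t)$ is within $2\eps_k$ of $g_k$, and $f_k$ is within $\eps_k$ of $g_{k+1}-g_k$. Hence $z(t)$ is within $C\eps_k$ of $[g_k,g_{k+1}]$, as claimed.

Finally,
$$
\|z_{k+1}-z_k\|_{L^2_{t,x}}^2\le C_1|f_k|_\D+\eps_{k+1}\le C_1|g_{k+1}-g_k|_\D+C2^{-k}\eps .
$$
Under the last hypothesis the square roots of these bounds are summable, so $z\in L^2_{t,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Let $g=u_0-v(0)$. For general $u_0\in X$ take $(g_k)_{k\ge1}$ from Lemma \ref{dense}(3). If $u_0\in X_0$, take it instead from Lemma \ref{dense}(1), or from Lemma \ref{dense}(2) when that applies. In these two cases $g_k\to g$ in $X$, and after dropping finitely many terms $\|g_k\|_X\le\|g\|_X+\eps/2$.

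Apply Lemma \ref{path} with a small multiple of $\eps$. The bound on $\|g_k\|_X$ extends to the segments $[g_k,g_{k+1}]$ by convexity, and points of these segments converge to $g$ in the same sense as $g_k$ does. Since $v(t)\to v(0)$ in $Y$, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $f\in Y$ with $\|f\|_Y=1$, and let $s>0$ be small. Choose $v_0\in Y$ with $\|v_0-sf\|_Y\le s^2$. If $u_0\in Y$, we choose it so that also $u_0-v_0\in\D$, which is possible by Lemma \ref{dense}(1). By Lemma \ref{small}, the strong solution $v$ with datum $v_0$ satisfies $\sup_t\|v(t)\|_Y\lesssim s$. Hence $\|v\|_{\K_1}\lesssim s$, and $\|v(1)-se^\Delta f\|_Y\lesssim s^2$ by \eqref{oseen}.

Theorem \ref{F}, with $T=1$ and accuracy $s^2$, gives an $X$-solution $u^s\in C((0,1],Y)$ with datum $u_0$ and
$$
\sup_{0\le t\le1}\|u^s(t)\|_X\le\|u_0\|_X+Cs,\qquad \|u^s\|_{\K_1}\lesssim s,\qquad \|u^s(1)-se^\Delta f\|_Y\lesssim s^2 .
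$$
It lies in $L^2(\Omega\times(0,1))$ if $u_0\in Y$. By Lemma \ref{small} it extends to all $t\ge1$ with $\|u^s(t)\|_Y\lesssim s$. So \eqref{Cb} holds for all small $s$. Since $e^\Delta f\ne0$, the fields $u^s(1)$ are nonzero for small $s$ and tend to $0$ as $s\to0$. Hence infinitely many of them are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Take $q=\infty$. Then (a) says that (U) fails, and the bound in (b) says that $\|u\|_{\K_1}\le1$. So (a) implies (b) by Theorem \ref{C} with $u_0=0$. The same theorem with $\omega_j=(1+j)^{1/2}$ gives the last assertion.

The converse is a case of the known uniqueness in $L^2_tL^\infty_x$ (see \cite{CL} for the torus), and can be seen as follows. Suppose that $\sum_j\omega_j^{-2}<\infty$ and that $u$ is as in (b). By the first inequality in \eqref{ZK}, $\|u\|_{Z_T}\to0$ as $T\to0$. Letting $s\to0$ in \eqref{duh} gives $u=-B(u,u)$. By \eqref{KT}, $u$ vanishes near $t=0$ and hence on $(0,1]$, a contradiction.
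\end{proof}

\begin{remark}
In Theorem \ref{F} take $v=0$, $T=1$ and $\eps$ small, and continue the solution by Lemma \ref{small}. For $\omega_j=1$ and $q=\infty$ this shows that every divergence-free $u_0\in B^{-1}_{\infty\infty}$, without any smallness or decay, is the limit in $S'$ as $t\to0$ of a global regular solution which is bounded in $B^{-1}_{\infty\infty}$.
\end{remark}

\begin{remark}\label{energy}
The solutions of Theorem \ref{C} have finite energy for $t>0$ and satisfy the energy equality between positive times, but the energy need not be bounded as $t\to0$. Indeed, let $u_0=0$ and suppose that $N=\sup_{0<t\le1}\|u(t)\|_2$ is finite. Then $u=-B(u,u)$, \eqref{oseen} and \eqref{Cb} give $N\le C\eps N$, so $u=0$ if $\eps$ is small. Thus there is no conflict with weak--strong uniqueness for Leray--Hopf solutions.
\end{remark}

\end{document}
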